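\documentclass[12pt]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem,hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Gal}{\mathrm{Gal}}
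\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\ord}{\mathrm{ord}}

\title[Prime divisors of analytic Tate--Shafarevich orders]{Prime divisors of the analytic orders of Tate--Shafarevich groups over anticyclotomic and cyclotomic $\Z_p$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\Q$ be an elliptic curve and $K$ an imaginary quadratic field such that the pair $(E,K)$ is of definite type. Let $p$ be an odd prime that divides neither the conductor of $E$ nor the discriminant and class number of $K$. We construct a finite abelian extension $F/K$ with the following property: at every sufficiently high layer $F_n$ of the anticyclotomic $\Z_p$-tower over $F$, the analytic order of the Tate--Shafarevich group gains a prime factor $r$ with $r^{p-1}\equiv1\pmod{p^{n-1}}$. In particular, infinitely many primes take part in its growth. Almost every ring class field of $K$ contains such an $F$. We prove a weaker statement for cyclotomic towers, which shows that the prime-to-$p$ part of the analytic order is unbounded.
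\end{abstract}

\maketitle

\section{Introduction}

Fix an elliptic curve $E/\Q$ of conductor $N$ and an odd prime $p\nmid N$. Iwasawa theory describes how the $p$-primary part of the Tate--Shafarevich group of $E$ grows along a $\Z_p$-extension. Over the cyclotomic $\Z_p$-extension of $\Q$ and at an ordinary prime, the results of Mazur \cite{Maz72} and Kato \cite{Kat04} show that its order, if finite, is eventually
\[
p^{\mu p^n+\lambda n+\nu}.
\]
At supersingular primes, formulae depending on the parity of $n$ were found by Kurihara \cite{Kur02}, Kobayashi \cite{Kob03} and Sprung \cite{Spr13}, among others. I\c{s}\i k and Lei \cite{IL24} obtained such a formula over the anticyclotomic $\Z_p$-extension of an imaginary quadratic field in which $p$ is inert, when $a_p(E)=0$ and both signed Selmer groups are cotorsion.

\vspace{2mm}

Much less is known about the rest of the group. Consider the anticyclotomic tower in the definite case. For each fixed large prime $r$, theorems of Vatsal \cite{Vat03} and Chida--Hsieh \cite{CH18} show that the algebraic parts of the twisted central values are eventually prime to $r$. Hence the $r$-part of the order predicted by Birch and Swinnerton-Dyer stabilizes. This is the counterpart of Washington's theorem on class numbers \cite{Was78}. Such results treat one prime at a time, so they do not say whether the growth is confined to finitely many primes.

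\vspace{2mm}

For the class numbers in the cyclotomic tower over an imaginary abelian field, Washington \cite{Was75} showed that infinitely many primes occur. That argument rests on the size of Dirichlet $L$-values at $s=1$. It does not carry over to elliptic curves, because no comparable lower bound is known for products of central values. In this article we replace the estimate of size by a reciprocity law.

\subsection{Statement of the main theorems}
For a number field $L$, the \emph{analytic order} of $\Sha(E/L)$ is the non-zero real number
\begin{equation}\label{eq:bsd}
S(E/L)=\frac{L^*(E/L,1)\cdot|d_L|^{1/2}\cdot|E(L)_{\mathrm{tors}}|^2}{\Omega(E/L)\cdot\Reg(E/L)\cdot\prod_vc_v(E/L)}.
\end{equation}
Here $L^*(E/L,1)$ is the leading Taylor coefficient, $d_L$ is the discriminant, and the denominator consists of the period, the regulator and the Tamagawa numbers. The $L$-function is entire for all the fields $L$ considered below. The Birch and Swinnerton-Dyer formula asserts that $|\Sha(E/L)|=S(E/L)$.

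\vspace{2mm}

We work in one of two settings.
\begin{enumerate}[leftmargin=3.2em]
\item[(ac)] $K_0=K$ is an imaginary quadratic field with discriminant $D$ prime to $N$ and class number $h_K$, and $p\nmid Dh_K$. We write $N=N^+N^-$, where the primes dividing $N^+$ split in $K$ and those dividing $N^-$ are inert. We assume that $N^-$ is square-free with an odd number of prime factors. The field $K_\infty$ is the anticyclotomic $\Z_p$-extension of $K$.
\item[(cyc)] $K_0=\Q$, the curve $E$ has no complex multiplication, and $K_\infty$ is the cyclotomic $\Z_p$-extension of $\Q$. We put $D=h_K=1$.
\end{enumerate}
The prime $p$ may be ordinary or supersingular, and in (ac) it may be split or inert. Let $K_n$ be the layer of degree $p^n$ over $K_0$. For a finite abelian extension $F/K_0$ of degree prime to $p$, put
\[
F_n=FK_n,\qquad R_n(F)=\frac{S(E/F_n)}{S(E/F_{n-1})}.
\]
In setting (ac), $K[c]$ denotes the ring class field of conductor $c$.

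\begin{thmx}\label{thmA}
In setting (ac), there is a finite abelian extension $F/K$ of degree prime to $p$ such that, for all $n\gg0$:
\begin{enumerate}[label=(\roman*)]
\item $R_n(F)$ is a rational number whose denominator is supported on a finite set of primes independent of $n$;
\item there is a prime $r=r_n$ such that
\[
\ord_rR_n(F)>0\qquad\text{and}\qquad r^{p-1}\equiv1\pmod{p^{n-1}}.
\]
\end{enumerate}
In particular, infinitely many primes divide the numerators of the $R_n(F)$. The positive integers $c$ for which $K[c]$ contains such a field $F$ have density one.
\end{thmx}

\begin{thmx}\label{thmB}
In setting (cyc), let $T$ be any finite set of primes. There is a real abelian field $F$ of degree prime to $p$ such that, for all $n\gg0$, statement (i) above holds and the $r$-part of $R_n(F)$ exceeds $p^n$ for some prime $r\notin T$. The positive integers $c$ for which $\Q(\mu_c)$ contains such a field $F$ have density one.
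\end{thmx}

\begin{remark}\label{rk:scope}
Both theorems are unconditional, but they fall short of the natural goal in two ways. First, they concern the analytic order. To pass to the group $\Sha(E/F_n)$ one needs the Birch and Swinnerton-Dyer formula, which is not proved here; see Corollary~\ref{cor:bsd}. Second, the base field has to be enlarged, and we prove nothing for $F=K_0$.
\end{remark}

\begin{remark}
The proofs start from the congruence between the central values attached to two characters whose quotient has prime order $\ell$. This congruence is well known, and Fearnley, Kisilevsky and Kuwata \cite{FKK12} used it to prove non-vanishing results. The idea that it can force the analytic order of $\Sha$ to be non-trivial is due to Dokchitser, Evans and Wiersema \cite{DEW21}. Here we need an obstruction that persists through an infinite tower, although the unit groups of the coefficient fields have unbounded rank. It is supplied by Theorem~\ref{thm:reciprocity}.
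\end{remark}

\subsection{Organization}
Section~\ref{sec:values} recalls the algebraic parts of the twisted central values, proves the congruence between them, and expresses $R_n(F)$ in terms of them. Section~\ref{sec:reciprocity} does not involve elliptic curves. It shows that two cyclotomic integers satisfying a suitable congruence cannot both avoid the primes $r$ with $r^{p-1}\equiv1\pmod{p^{n-1}}$. In Section~\ref{sec:proof} we construct $F$ and prove the two theorems.

\subsection{Outlook}
One expects $\log R_n(F)$ to have order of magnitude $np^n$ for every $F$, including $F=K_0$. This would require ruling out extremely small non-zero central values, and our method gives no information about them.

\vspace{2mm}

Theorem~\ref{thmB} is weaker than Theorem~\ref{thmA} for a single reason: we do not have Theorem~\ref{thm:CH} in the cyclotomic setting. If its analogue held for one large auxiliary prime $\ell$, the proof below would give conclusion (ii) of Theorem~\ref{thmA} there as well.

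\section{Special values}\label{sec:values}

\subsection{Gross points and modular symbols}
By a \emph{character} we mean a ring class character of $K$ in setting (ac), and an even Dirichlet character in setting (cyc). We also view characters as Galois characters. Since $p\nmid h_K$, a character of $\Gal(K_\infty/K_0)$ of order $p^n>1$ has conductor $p^{n+1}$.

Call a prime $s\nmid2pND$ \emph{split} if it splits completely in $K_0$. We only use conductors
\[
c=mp^{n+1},\qquad n\ge1,\qquad m\text{ a square-free product of split primes}.
\]
To a character $\rho$ of such a conductor we attach a cyclotomic integer $P(\rho)$. Let $\phi=\sum a_jq^j$ be the newform of $E$ and $\omega$ a N\'eron differential. Put $\Omega_\RR=\int_{E(\RR)}|\omega|$ and $\Omega_\CC=\int_{E(\CC)}|\omega\wedge\overline\omega|$.

\vspace{2mm}

In setting (ac), let $B$ be the definite quaternion algebra of discriminant $N^-$. Choose an Eichler order $R\subset B$ of level $N^+$ and an embedding $K\subset B$ with $K\cap R=\cO_K$. The Jacquet--Langlands correspondence gives a Hecke eigenfunction
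\[
f:B^\times\backslash\widehat B^\times/\widehat R^\times\longrightarrow\Z
\]
with the same eigenvalues as $\phi$. We normalize it to have coprime values.

Write $\cO_c=\Z+c\,\cO_K$. For each split prime $s$, identify $R_s$ with $M_2(\Z_s)$ so that $\cO_K\otimes\Z_s$ becomes the ring of diagonal matrices. Define $\xi_c\in\widehat B^\times$ as follows. Its component at $s\mid m$ is $\left(\begin{smallmatrix}s&1\\0&1\end{smallmatrix}\right)$. Its component at $p$ is an element $\xi$, depending only on $n$, such that $K_p\cap\xi R_p\xi^{-1}=\cO_c\otimes\Z_p$. Its other components are $1$. Then $K\cap\xi_c\widehat R\xi_c^{-1}=\cO_c$, and we put
\[
P(\rho)=\sum_{t\in\Pic(\cO_c)}\rho(t)f(t\xi_c),\qquad\Pic(\cO_c)=K^\times\backslash\widehat K^\times/\widehat\cO_c^\times.
\]
The Petersson norm $8\pi^2(\phi,\phi)$ is a rational multiple of $\Omega_\CC$. Hence the explicit Waldspurger formula \cite[Theorem~1.2]{CST14} gives a constant $C\in\Q^\times$, independent of $\rho$, such that
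\begin{equation}\label{eq:waldspurger}
c\,|D|^{1/2}\,\frac{L(E/K,\rho,1)}{\Omega_\CC}=C\cdot P(\rho)P(\rho^{-1}).
\end{equation}

\vspace{2mm}

In setting (cyc), the Manin--Drinfeld theorem gives an integer $\delta\ge1$ such that
\[
[x]=\frac{\delta}{\Omega_\RR}\,\mathrm{Re}\left(2\pi i\int_{i\infty}^x\phi(z)\,dz\right)
\]
is an integer for all $x\in\Q$. We put $P(\rho)=\sum_{b\in(\Z/c\Z)^\times}\rho(b)[b/c]$. If $\tau(\rho)$ is the Gauss sum, then Birch's formula \cite[\S I.8]{MTT86} reads
\begin{equation}\label{eq:birch}
\tau(\rho)\,\frac{L(E,\rho^{-1},1)}{\Omega_\RR}=\delta^{-1}P(\rho).
\end{equation}

In both settings $P(\rho)\in\Z[\rho]$, and $P(\rho)^\sigma=P(\rho^\sigma)$ for all $\sigma\in\Gal(\overline\Q/\Q)$. We say that an algebraic integer is \emph{prime to $\ell$} if no prime above $\ell$ divides it.

\begin{theorem}[Vatsal, Chida--Hsieh]\label{thm:CH}
In setting (ac), the following holds for all but finitely many primes $\ell$. If $n$ is sufficiently large in terms of $\ell$, then $P(\chi)$ is prime to $\ell$ for every character $\chi$ of $\Gal(K_\infty/K)$ of order $p^n$.
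\end{theorem}

\begin{proof}
Let $\ell\nmid2pND$ be such that $E[\ell]$ is absolutely irreducible, and fix a place of $\overline\Q$ above $\ell$. By \cite[Theorem~D]{CH18}, which extends \cite{Vat03}, the quotient of $L(E/K,\chi,1)$ by the Gross period is a unit at this place for all but finitely many $\chi$. After excluding finitely many $\ell$, \eqref{eq:waldspurger} gives the same for $P(\chi)$. The characters of order $p^n$ form one Galois orbit, so the statement holds at every place above $\ell$.
\end{proof}

\subsection{A congruence}
Let $\ell\ne p$ be an odd prime and $\zeta_\ell$ a primitive $\ell$-th root of unity.

\begin{lemma}\label{lem:congruence}
Let $\rho$ have conductor $c$ as above. Let $s\nmid c$ be a split prime, $\fs$ a prime of $K_0$ above $s$, and $\psi$ a character of order $\ell$ and conductor $s$. Then
\[
P(\psi\rho)\equiv\left(a_s-\rho(\fs)-\rho(\fs)^{-1}\right)P(\rho)\pmod{1-\zeta_\ell}.
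\]
\end{lemma}

\begin{proof}
Every value of $\psi$ is congruent to $1$. We may therefore replace $\psi\rho$ by $\rho$ in the sum defining $P(\psi\rho)$, and then sum over the fibres of the projection from level $cs$ to level $c$.

In setting (ac), we have $\cO_c^\times=\{\pm1\}$. So the kernel of $\Pic(\cO_{cs})\to\Pic(\cO_c)$ is represented by the elements $\mathrm{diag}(b,1)\in K_s^\times$ with $1\le b\le s-1$. Since $T_sf=a_sf$, the sum over the fibre above $t$ is
\[
\sum_{b=1}^{s-1}f\left(t\xi_c\begin{pmatrix}s&b\\0&1\end{pmatrix}\right)=a_sf(t\xi_c)-f\left(t\xi_c\begin{pmatrix}s&0\\0&1\end{pmatrix}\right)-f\left(t\xi_c\begin{pmatrix}1&0\\0&s\end{pmatrix}\right).
\]
The last two matrices commute with $\xi_c$. They represent the classes of $\fs$ and $\overline\fs$, which are mutually inverse in $\Pic(\cO_c)$. Multiplying by $\rho(t)$ and summing over $t$ gives the result.

In setting (cyc), we use the Hecke relation $\sum_{j=0}^{s-1}[(x+j)/s]+[sx]=a_s[x]$ with $x=b/c$. Exactly one lift of $b$ modulo $cs$ is divisible by $s$, and its term is $[s'b/c]$, where $ss'\equiv1\pmod c$. The sum over the fibre above $b$ is therefore $a_s[b/c]-[sb/c]-[s'b/c]$. We conclude as before.
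\end{proof}

\subsection{Analytic orders}
Let $F/K_0$ be the field cut out by a finite group $\widehat{G}_F$ of characters of order prime to $p$, whose conductors are square-free products of split primes. For $n\ge1$, put
\[
\Xi_n=\left\{\psi\chi:\psi\in\widehat G_F,\ \chi\text{ a character of }\Gal(K_\infty/K_0)\text{ of order }p^n\right\}.
\]
These are the characters of $\Gal(F_n/K_0)$ that do not factor through $\Gal(F_{n-1}/K_0)$. The set $\Xi_n$ is Galois-stable, so
\[
I_n(F)=\prod_{\rho\in\Xi_n}P(\rho)
\]
is a rational integer.

\begin{prop}\label{prop:order}
There is a finite set of primes $T_0$, depending only on $E$, $K_0$ and $p$, with the following property. If $I_n(F)\ne0$ for all $n\gg0$, then
\[
R_n(F)=u_n\cdot I_n(F)^{[K_0:\Q]}\qquad\text{for all }n\gg0,
\]
where $u_n\in\Q^\times$ is a unit at every prime outside $T_0$.
\end{prop}

\begin{proof}
The non-vanishing of $L(E/K_0,\rho,1)$ implies that the $\rho$-part of the Mordell--Weil group is zero. In setting (cyc) this is \cite[Corollary~14.3]{Kat04}. In setting (ac) it goes back to Bertolini and Darmon; see \cite{BD97,LV10,Nek12}. Hence the rank of $E(F_n)$ is eventually constant.

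The curve $E$ has no complex multiplication: in setting (ac) this is because it has a prime of multiplicative reduction. As $F_\infty=\bigcup F_n$ is abelian over $K_0$, Serre's open image theorem \cite{Ser72} shows that $E(F_\infty)_{\mathrm{tors}}$ is finite, say of order $w$. Suppose the rank is constant from $n_0$ on. For $x\in E(F_\infty)$ and $\sigma\in\Gal(F_\infty/F_{n_0})$, the point $\sigma x-x$ is torsion, so $wx\in E(F_{n_0})$. Thus $E(F_\infty)$ is finitely generated, and $E(F_n)=E(F_{n-1})$ for $n\gg0$. For such $n$ the torsion terms in $R_n(F)$ cancel, and the quotient of the regulators is a power of $p$.

The extension $F_n/\Q$ is unramified at the primes dividing $N$. So $\omega$ remains a N\'eron differential over $F_n$, and each Tamagawa number divides the order of a geometric component group of $E/\Q$. Up to a power of $2$ that depends on conventions, $\Omega(E/F_n)$ is $\Omega_\CC^{[F_n:K]}$ in setting (ac) and $\Omega_\RR^{[F_n:\Q]}$ in setting (cyc).

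Let $c_\rho$ be the conductor of $\rho$. The conductor--discriminant formula gives
\[
\left|\frac{d_{F_n}}{d_{F_{n-1}}}\right|^{1/2}=
\begin{cases}
\prod_{\rho\in\Xi_n}c_\rho|D|^{1/2}&\text{in setting (ac)},\\[1mm]
\prod_{\rho\in\Xi_n}c_\rho^{1/2}=\prod_{\rho\in\Xi_n}\tau(\rho)&\text{in setting (cyc)}.
\end{cases}
\]
The last equality follows by pairing $\rho$ with $\rho^{-1}\neq\rho$. Finally, the quotient of the leading coefficients is $\prod_{\rho\in\Xi_n}L(E/K_0,\rho,1)$. The proposition now follows from \eqref{eq:waldspurger} and \eqref{eq:birch}. We may take for $T_0$ the primes dividing $2p$, the orders of the component groups, and the numerator or denominator of $C$ (resp. $\delta$).
\end{proof}

\section{A reciprocity law}\label{sec:reciprocity}

\subsection{Auxiliary primes}
Let $k$ be the subfield of $\Q(\mu_{p^2})$ of degree $p$ over $\Q$. Put $G=\Gal(k/\Q)$ and $U=\cO_k[1/p]^\times$. The class number of $k$ is prime to $p$, because $k/\Q$ is a $p$-extension ramified at only one prime \cite[Theorem~10.4]{Was97}.

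\begin{definition}
A prime $\ell$ is \textbf{auxiliary} if $\ord_p(\ell-1)=1$ and every element of $U$ is a $p^2$-th power in $(\cO_k/\ell\cO_k)^\times$.
\end{definition}

An auxiliary prime is inert in $k$. So $\cO_k/\ell\cO_k=\F_{\ell^p}$, and the $p$-part of $\F_{\ell^p}^\times$ is cyclic of order $p^2$.

\begin{lemma}\label{lem:free}
The $\Z_p[G]$-module $U\otimes\Z_p$ is free.
\end{lemma}

\begin{proof}
Both $-1$ and $p$ are norms of elements of $U$: for $p$, take the norm to $k$ of $1-\zeta_{p^2}$. Hence $\widehat H^0(G,U)=0$.

By Hilbert's Theorem 90, a $1$-cocycle with values in $U$ has the form $\sigma\mapsto\sigma(y)/y$ with $y\in k^\times$. The fractional ideal $y\cO_k[1/p]$ is $G$-invariant. As $k/\Q$ is unramified outside $p$, it is generated by a rational number. Thus $y\in\Q^\times U$, and $H^1(G,U)=0$.

So $U\otimes\Z_p$ is $\Z_p$-free and cohomologically trivial. Since $G$ is a $p$-group, it is free over $\Z_p[G]$; see \cite[Chapter~IX]{Ser79}.
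\end{proof}

\begin{prop}\label{prop:auxiliary}
There are infinitely many auxiliary primes.
\end{prop}

\begin{proof}
Put $L=\Q(\mu_{p^2})$ and $M=L(U^{1/p^2})$. The field $M$ is finite and Galois over $\Q$. Identify $G$ with $\Gal(L/\Q(\mu_p))$. As $[L:k]=p-1$ is prime to $p$, the map $U/U^{p^2}\to L^\times/L^{\times p^2}$ is injective. Kummer theory then gives an isomorphism of $G$-modules
\[
\Gal(M/L)\simeq\Hom(U,\mu_{p^2}).
\]
By Lemma~\ref{lem:free} this module is coinduced, so its second cohomology vanishes. Therefore the sequence
\[
1\longrightarrow\Gal(M/L)\longrightarrow\Gal(M/\Q(\mu_p))\longrightarrow G\longrightarrow1
\]
splits. Let $g\in\Gal(M/\Q(\mu_p))$ have order $p$ and map to a generator of $G$.

By Chebotarev's theorem, infinitely many primes $\ell$ are unramified in $M$ with Frobenius conjugate to $g$. Such an $\ell$ splits completely in $\Q(\mu_p)$ but not in $L$, so $\ord_p(\ell-1)=1$. Its residue degree is $p$ both in $k$ and in $M$. Hence the residue fields of $M$ above $\ell$ equal $\cO_k/\ell\cO_k$, and they contain a $p^2$-th root of every element of $U$.
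\end{proof}

\begin{lemma}\label{lem:power}
Let $\ell$ be auxiliary and let $x\in\cO_k$ be prime to $\ell$. Suppose that $p^2\mid\ord_{\mathfrak r}(x)$ for every prime $\mathfrak r\nmid p$ of $k$. Then $x$ is a $p^2$-th power in $\F_{\ell^p}^\times$.
\end{lemma}

\begin{proof}
Let $h$ be the class number of $k$. Then $x^h=uy^{p^2}$ with $u\in U$ and $y\in\cO_k$ prime to $\ell$. So $x^h$ is a $p^2$-th power modulo $\ell$. Since $p\nmid h$, so is $x$.
\end{proof}

\subsection{Deep primes}

\begin{definition}
A prime $r\ne p$ is \textbf{$n$-deep} if $r^{p-1}\equiv1\pmod{p^{n-1}}$.
\end{definition}

A given prime is $n$-deep for only finitely many $n$. In the next statement, $\Nm$ denotes the norm to $\Q$, taken from $\Q(\mu_{p^n})$ for $\alpha$ and $\varepsilon$, and from $\Q(\mu_{\ell p^n})$ for $\beta$.

\begin{theorem}\label{thm:reciprocity}
Let $\ell$ be an auxiliary prime and $n\ge4$. Let $\alpha,\varepsilon\in\Z[\mu_{p^n}]$ be prime to $\ell$, and let $\beta\in\Z[\mu_{\ell p^n}]$ satisfy
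\[
\beta\equiv\varepsilon\alpha\pmod{1-\zeta_\ell}.
\]
If $\Nm(\varepsilon)$ is not a $p$-th power modulo $\ell$, then $\Nm(\alpha)\Nm(\beta)$ is divisible by an $n$-deep prime.
\end{theorem}

\begin{proof}
The congruence shows that $\beta$ is prime to $\ell$. Let $\alpha_k,\varepsilon_k\in\cO_k$ be the norms of $\alpha,\varepsilon$ from $\Q(\mu_{p^n})$ to $k$, and let $\beta_k\in\cO_k$ be the norm of $\beta$ from $\Q(\mu_{\ell p^n})$ to $k$.

The group $\Gal(\Q(\mu_{\ell p^n})/\Q(\mu_{p^n}))$ has order $\ell-1$ and acts trivially modulo $1-\zeta_\ell$. So the norm of $\beta$ to $\Q(\mu_{p^n})$ is congruent to $(\varepsilon\alpha)^{\ell-1}$ modulo
\[
(1-\zeta_\ell)\Z[\mu_{\ell p^n}]\cap\Z[\mu_{p^n}]=\ell\,\Z[\mu_{p^n}].
\]
Taking the norm to $k$ gives
\begin{equation}\label{eq:normed}
\beta_k\equiv(\varepsilon_k\alpha_k)^{\ell-1}\pmod{\ell\cO_k}.
\end{equation}

Suppose that no $n$-deep prime divides $\Nm(\alpha)\Nm(\beta)$. Let $r\ne p$ be a prime dividing this integer and put $v=\ord_p(r^{p-1}-1)$, so that $1\le v\le n-2$. The residue degree of $r$ in $\Q(\mu_{p^n})$ has $p$-part $p^{n-v}$. Its residue degree in $k$ is $p$ if $v=1$, and $1$ otherwise. The relative residue degree in $\Q(\mu_{p^n})/k$ therefore has $p$-part $p^{n-\max(v,2)}$, which is divisible by $p^2$. The same divisibility holds in $\Q(\mu_{\ell p^n})/k$.

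It follows that all valuations of $\alpha_k$ and $\beta_k$ away from $p$ are divisible by $p^2$. By Lemma~\ref{lem:power}, both are $p^2$-th powers in $\F_{\ell^p}^\times$. By \eqref{eq:normed}, so is $\varepsilon_k^{\ell-1}$. The $p$-part of $\F_{\ell^p}^\times$ is cyclic of order $p^2$ and $\ord_p(\ell-1)=1$, so $\varepsilon_k$ is a $p$-th power in $\F_{\ell^p}^\times$. Its norm to $\F_\ell$ is the class of $\Nm(\varepsilon)$, which is then a $p$-th power. This contradicts the hypothesis.
\end{proof}

\subsection{Norms of Euler factors}
We shall apply Theorem~\ref{thm:reciprocity} with $\varepsilon=a-\zeta-\zeta^{-1}$, where $a\in\Z$ and $\zeta$ has order $p^n$. If $\Psi_n\in\Z[X]$ is the minimal polynomial of $\zeta+\zeta^{-1}$, then
\begin{equation}\label{eq:eulernorm}
\Nm(a-\zeta-\zeta^{-1})=\Psi_n(a)^2.
\end{equation}
Comparing roots gives the identity
\begin{equation}\label{eq:chebyshev}
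\Psi_n(u+u^{-1})=\Psi_1\left(u^{p^{n-1}}+u^{-p^{n-1}}\right).
\end{equation}
For an odd prime $\ell$, put
\[
\cX_\ell=\left\{u+u^{-1}:u\in\F_{\ell^2}^\times,\ u^{\ell+1}=1\right\}\subset\F_\ell.
\]

\begin{lemma}\label{lem:euler}
Let $\ell>p^2$ be a prime with $\ell\equiv1\pmod p$, and let $n\ge1$.
\begin{enumerate}[label=(\roman*)]
\item The polynomial $\Psi_n$ has no zero in $\cX_\ell$.
\item There is $a\in\cX_\ell$ such that $\Psi_n(a)$ is not a $p$-th power in $\F_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $p\nmid\ell+1$, the map $u\mapsto u^p$ permutes the $(\ell+1)$-th roots of unity. By \eqref{eq:chebyshev}, $\Psi_n(\cX_\ell)=\Psi_1(\cX_\ell)$, so we may take $n=1$. A zero $u+u^{-1}$ of $\Psi_1$ has $u$ of order $p$. This proves (i).

Let $\eta$ and $\kappa$ be characters of $\F_\ell^\times$ of orders $2$ and $p$, extended by zero. The function $W(x)=1-\eta(x^2-4)$ is supported on $\cX_\ell$, and $\sum_xW(x)=\ell+1$. If (ii) were false, then by (i) we would have
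\[
\ell+1=\sum_{x\in\F_\ell}W(x)\kappa(\Psi_1(x))=\sum_{x\in\F_\ell}\kappa(\Psi_1(x))-\sum_{x\in\F_\ell}\eta(x^2-4)\kappa(\Psi_1(x)).
\]
The polynomial $(X^2-4)\Psi_1(X)$ is separable modulo $\ell$, and $\deg\Psi_1=(p-1)/2$. By Weil's bound \cite[Theorem~5.41]{LN97}, the two sums on the right have absolute values at most $\frac{p-3}{2}\sqrt\ell$ and $\frac{p+1}{2}\sqrt\ell$. Thus $\ell+1\le(p-1)\sqrt\ell$, which is impossible for $\ell>p^2$.
\end{proof}

\section{Proofs of Theorems~\ref{thmA} and~\ref{thmB}}\label{sec:proof}

\subsection{Construction of the base field}
By Proposition~\ref{prop:auxiliary} and Serre's open image theorem, we can fix an auxiliary prime $\ell>p^2$ such that:
\begin{itemize}
\item $\ell\nmid NDh_K$ and $\ell\notin T_0$;
\item $\Gal(K_0(E[\ell])/K_0)\simeq\GL_2(\F_\ell)$;
\item in setting (ac), the conclusion of Theorem~\ref{thm:CH} holds for $\ell$;
\item in setting (cyc), $\ell$ does not lie in the set $T$ of Theorem~\ref{thmB}.
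\end{itemize}

\begin{definition}
For $a\in\cX_\ell$, let $\Pi_a$ be the set of split primes $s$ such that
\[
s\equiv1\pmod\ell,\qquad a_s\equiv a\pmod\ell,
\]
and the primes of $K_0$ above $s$ are inert in $K_1$.
\end{definition}

\begin{lemma}\label{lem:chebotarev}
Each set $\Pi_a$ has positive density. For every $s\in\Pi_a$, there is a character $\psi_s$ of order $\ell$ and conductor $s$.
\end{lemma}

\begin{proof}
The maximal abelian subextension of $K_0(E[\ell])/K_0$ is $K_0(\mu_\ell)$, which is totally ramified above $\ell$. As $K_1/K_0$ is unramified above $\ell$, we obtain
\[
\Gal(K_1(E[\ell])/K_0)\simeq\GL_2(\F_\ell)\times\Gal(K_1/K_0).
\]
Apply Chebotarev's theorem to a pair consisting of a matrix with determinant $1$ and trace $a$, and a generator of $\Gal(K_1/K_0)$. Since the primes of $K_0$ of degree one have density one, the first assertion follows.

In setting (cyc), the second assertion holds because $\ell\mid s-1$ and a character of odd order is even. In setting (ac), the kernel of $\Pic(\cO_s)\to\Pic(\cO_K)$ has order $(s-1)/[\cO_K^\times:\{\pm1\}]$, which is divisible by $\ell$. So $\Pic(\cO_s)$ has a character of order $\ell$. Its conductor is $s$, because $\ell\nmid h_K$.
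\end{proof}

Choose one prime $s(a)\in\Pi_a$ for each $a\in\cX_\ell$. These primes are distinct. Let $F/K_0$ be the field cut out by the characters $\psi_{s(a)}$. It is an elementary abelian $\ell$-extension, so its degree is prime to $p$.

\subsection{Producing deep primes}

\begin{prop}\label{prop:deep}
Let $n\ge4$, and let $\chi$ be a character of $\Gal(K_\infty/K_0)$ of order $p^n$. Suppose that $P(\chi)$ is prime to $\ell$. Then $I_n(F)$ is non-zero and divisible by an $n$-deep prime.
\end{prop}

\begin{proof}
For $a\in\cX_\ell$, let $\fs(a)$ be a prime of $K_0$ above $s(a)$. It is inert in $K_1$, so its Frobenius generates $\Gal(K_n/K_0)$. Hence $\chi(\fs(a))$ has order $p^n$. Put
\[
\varepsilon_a=a_{s(a)}-\chi(\fs(a))-\chi(\fs(a))^{-1}.
\]
By \eqref{eq:eulernorm}, $\Nm(\varepsilon_a)\equiv\Psi_n(a)^2\pmod\ell$. By Lemma~\ref{lem:euler}(i), $\varepsilon_a$ is prime to $\ell$.

Let $\psi\in\widehat G_F$ have conductor $m$. Applying Lemma~\ref{lem:congruence} once for each prime dividing $m$, we get
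\begin{equation}\label{eq:iterated}
P(\psi\chi)\equiv P(\chi)\prod_{s(a)\mid m}\varepsilon_a\pmod{1-\zeta_\ell}.
\end{equation}
So $P(\psi\chi)$ is prime to $\ell$, and in particular non-zero. Every element of $\Xi_n$ is Galois conjugate to some $\psi\chi$. Therefore $I_n(F)\ne0$.

By Lemma~\ref{lem:euler}(ii), there is $a\in\cX_\ell$ such that $\Psi_n(a)$ is not a $p$-th power modulo $\ell$. As $p$ is odd, $\Nm(\varepsilon_a)$ is not a $p$-th power either. In view of \eqref{eq:iterated}, Theorem~\ref{thm:reciprocity} applies to
\[
\alpha=P(\chi),\qquad\beta=P(\psi_{s(a)}\chi),\qquad\varepsilon=\varepsilon_a.
\]
It gives an $n$-deep prime dividing $\Nm(\alpha)\Nm(\beta)$. This integer is the product of the $P(\rho)$ over two distinct Galois orbits in $\Xi_n$, so it divides $I_n(F)$.
\end{proof}

\subsection{Final steps of the proofs}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Theorem~\ref{thm:CH}, the hypothesis of Proposition~\ref{prop:deep} holds for all $n\gg0$. For such $n$, the integer $I_n(F)$ is non-zero and has an $n$-deep prime factor $r_n$. Proposition~\ref{prop:order} then gives (i). Since $r_n^{p-1}>p^{n-1}$, the primes $r_n$ tend to infinity. So $r_n\notin T_0$ for $n\gg0$, and Proposition~\ref{prop:order} gives (ii).

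Suppose that $c$ has a prime factor in each of the finitely many sets $\Pi_a$. We may then choose every $s(a)$ to divide $c$, and we obtain $F\subset K[c]$. For any $Y$, the integers with no prime factor in $\Pi_a$ have upper density at most
\[
\prod_{s\in\Pi_a,\ s\le Y}\left(1-\frac1s\right).
\]
By Lemma~\ref{lem:chebotarev}, this tends to $0$ as $Y\to\infty$. The density statement follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Rohrlich \cite{Roh84} proved that $L(E,\rho,1)\ne0$ for all but finitely many Dirichlet characters $\rho$ unramified outside a given finite set of primes not dividing $N$. Hence $I_n(F)\ne0$ for $n\gg0$, and Proposition~\ref{prop:order} applies. This gives (i).

Let $\chi$ have order $p^n$. If $P(\chi)$ is not prime to $\ell$, then $\ell\mid I_n(F)$. Otherwise, Proposition~\ref{prop:deep} gives an $n$-deep prime dividing $I_n(F)$. In either case, for $n\gg0$, the integer $I_n(F)$ has a prime factor $r\notin T\cup T_0$. In particular, $r\neq p$.

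Choose $\rho\in\Xi_n$ and a prime $\mathfrak r$ of $\Z[\rho]$ above $r$ that divides $P(\rho)$. The norm of $\mathfrak r$ divides $I_n(F)$. The residue field of $\mathfrak r$ contains a root of unity of order $p^n$, so this norm exceeds $p^n$. By Proposition~\ref{prop:order}, so does the $r$-part of $R_n(F)$. The density statement is proved as in Theorem~\ref{thmA}.
\end{proof}

We end with the consequence for the groups themselves, which is conditional.

\begin{corollary}\label{cor:bsd}
In setting (ac), let $F\subset K[c]$ be the field constructed above. Assume the Birch and Swinnerton-Dyer formula for $E/F_n$ for all $n\gg0$. Then, for all $n\gg0$, both $\Sha(E/F_n)$ and $\Sha(E/K[cp^{n+1}])$ contain an element whose order is an $n$-deep prime. Moreover, $\varinjlim_n\Sha(E/F_n)$ has non-trivial $r$-torsion for infinitely many primes $r$.
\end{corollary}

\begin{proof}
Under the assumption, $R_n(F)=|\Sha(E/F_n)|/|\Sha(E/F_{n-1})|$. So the prime $r_n$ divides $|\Sha(E/F_n)|$. Restriction along an extension of degree prime to $r_n$ is injective on $r_n$-torsion. This applies to $F_j/F_n$ for all $j\ge n$. It also applies to $K[cp^{n+1}]/F_n$ for $n\gg0$, because the prime factors of these degrees lie in a fixed finite set while $r_n\to\infty$.
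\end{proof}

\begin{remark}
A cyclic extension of prime degree already suffices to produce infinitely many primes in setting (ac). Fix $a\in\cX_\ell$ such that $\Psi_1(a)$ is not a $p$-th power, and let $F$ be cut out by $\psi_{s(a)}$ alone. By \eqref{eq:chebyshev}, $\Psi_n(a)=\Psi_1(a)$ whenever $p^{n-1}\equiv1\pmod{\ell+1}$. The proof above then gives conclusion (ii) of Theorem~\ref{thmA} for all large $n$ in this arithmetic progression.
\end{remark}

\begin{thebibliography}{DEW21}

\bibitem[BD97]{BD97} M.~Bertolini and H.~Darmon, \emph{A rigid analytic Gross--Zagier formula and arithmetic applications}, Ann. of Math. (2) \textbf{146} (1997), 111--147.

\bibitem[CH18]{CH18} M.~Chida and M.-L.~Hsieh, \emph{Special values of anticyclotomic $L$-functions for modular forms}, J. Reine Angew. Math. \textbf{741} (2018), 87--131.

\bibitem[CST14]{CST14} L.~Cai, J.~Shu and Y.~Tian, \emph{Explicit Gross--Zagier and Waldspurger formulae}, Algebra Number Theory \textbf{8} (2014), 2523--2572.

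\bibitem[DEW21]{DEW21} V.~Dokchitser, R.~Evans and H.~Wiersema, \emph{On a BSD-type formula for $L$-values of Artin twists of elliptic curves}, J. Reine Angew. Math. \textbf{773} (2021), 199--230.

\bibitem[FKK12]{FKK12} J.~Fearnley, H.~Kisilevsky and M.~Kuwata, \emph{Vanishing and non-vanishing Dirichlet twists of $L$-functions of elliptic curves}, J. Lond. Math. Soc. (2) \textbf{86} (2012), 539--557.

\bibitem[IL24]{IL24} E.~I\c{s}\i k and A.~Lei, \emph{The growth of Tate--Shafarevich groups of $p$-supersingular elliptic curves over anticyclotomic $\Z_p$-extensions at inert primes}, arXiv preprint, 2024.

\bibitem[Kat04]{Kat04} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem[Kob03]{Kob03} S.~Kobayashi, \emph{Iwasawa theory for elliptic curves at supersingular primes}, Invent. Math. \textbf{152} (2003), 1--36.

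\bibitem[Kur02]{Kur02} M.~Kurihara, \emph{On the Tate Shafarevich groups over cyclotomic fields of an elliptic curve with supersingular reduction I}, Invent. Math. \textbf{149} (2002), 195--224.

\bibitem[LN97]{LN97} R.~Lidl and H.~Niederreiter, \emph{Finite fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem[LV10]{LV10} M.~Longo and S.~Vigni, \emph{On the vanishing of Selmer groups for elliptic curves over ring class fields}, J. Number Theory \textbf{130} (2010), 128--163.

\bibitem[Maz72]{Maz72} B.~Mazur, \emph{Rational points of abelian varieties with values in towers of number fields}, Invent. Math. \textbf{18} (1972), 183--266.

\bibitem[MTT86]{MTT86} B.~Mazur, J.~Tate and J.~Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. \textbf{84} (1986), 1--48.

\bibitem[Nek12]{Nek12} J.~Nekov\'a\v{r}, \emph{Level raising and anticyclotomic Selmer groups for Hilbert modular forms of weight two}, Canad. J. Math. \textbf{64} (2012), 588--668.

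\bibitem[Roh84]{Roh84} D.~Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. \textbf{75} (1984), 409--423.

\bibitem[Ser72]{Ser72} J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem[Ser79]{Ser79} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem[Spr13]{Spr13} F.~Sprung, \emph{The \v{S}afarevi\v{c}--Tate group in cyclotomic $\Z_p$-extensions at supersingular primes}, J. Reine Angew. Math. \textbf{681} (2013), 199--218.

\bibitem[Vat03]{Vat03} V.~Vatsal, \emph{Special values of anticyclotomic $L$-functions}, Duke Math. J. \textbf{116} (2003), 219--261.

\bibitem[Was75]{Was75} L.~C.~Washington, \emph{Class numbers and $\Z_p$-extensions}, Math. Ann. \textbf{214} (1975), 177--193.

\bibitem[Was78]{Was78} L.~C.~Washington, \emph{The non-$p$-part of the class number in a cyclotomic $\Z_p$-extension}, Invent. Math. \textbf{49} (1978), 87--97.

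\bibitem[Was97]{Was97} L.~C.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Graduate Texts in Mathematics 83, Springer, 1997.

\end{thebibliography}

\end{document}
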